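\documentclass{amsart}

\usepackage{amssymb}
\usepackage{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Xm}{X_{mod}}
\newcommand{\Ym}{Y_{mod}}
\newcommand{\pX}{\pi_1(\X,x)}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Fundamental Groups via the Inertia Stack]{Fundamental Groups of Stacks\\ via the Inertia Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Noohi's formula for the fundamental group
of the moduli space of an algebraic stack and of his criterion for
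uniformizability, under the original hypotheses. We also recover
his refinements of both results. In place of stratifications, we
use the fact that the inertia stack of a Noetherian stack has only
finitely many open and closed subsets.
\end{abstract}

\maketitle

\section{Introduction}

The Galois theory of \cite{SGA1} attaches a profinite group $\pX$
to a connected algebraic stack $\X$ with a geometric point $x$. In
\cite{No}, Noohi studies how this group sees the stabilizers of
$\X$. An automorphism of a geometric point $z$ permutes the fiber
over $z$ of every finite \'{e}tale cover, and this gives a
homomorphism
$$\omega_z \colon \Aut(z) \to \pi_1(\X,z).$$
Move the images of these maps to $x$ along all possible paths, and
write $N$ for the closed subgroup of $\pX$ that they generate. The
two principal results of \cite{No} read as follows.

\begin{thm}[{\cite[Theorem 7.11]{No}}]\label{I:moduli}
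If $\X$ has a moduli space, then the fundamental group of that
space is $\pX/N$ (Theorem \ref{T:moduli} below).
\end{thm}

\begin{thm}[{\cite[Theorem 6.2]{No}}]\label{I:unif}
A Noetherian algebraic stack has a finite \'{e}tale cover by an
algebraic space exactly when it is Deligne-Mumford and every
$\omega_z$ is injective (Theorem \ref{T:unif} below).
\end{thm}

Each has a refinement for Noetherian $\X$. There is always a
covering space on which all the maps $\omega$ are trivial
\cite[Theorem 11.4]{No}, and $N$ is the closed normal subgroup
generated by finitely many torsion elements \cite[Theorem
12.1]{No}. Our purpose is to prove these four statements directly
from the definitions.

The earlier proofs of Theorem \ref{I:unif} and of the refinements
work on $\X$ itself. The locus in $\X$ over which a given cover is
an algebraic space need not be open, so one has to stratify. Noohi
uses strata with finite inertia for Theorem \ref{I:unif}. For the
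refinements he develops a Galois theory of ``monotonous gerbes''
and stratifies $\X$ by such gerbes; this requires generic flatness,
generic constancy of the number of components of the fibers, and
generic representability of identity components. Biswas and Borne
\cite{BB} prove an analogue of Theorem \ref{I:unif} for the Nori
fundamental gerbe, again by generic flatness and Noetherian
induction. The recent papers \cite{CM} and \cite{La} quote
\cite[Theorem 11.4]{No}, and we know of no other proof of it.

We work instead on the inertia stack, whose points are pairs
$(z,\gamma)$ with $\gamma \in \Aut(z)$. {\em The pairs that act
trivially on a given Galois cover form an open and closed subset of
the inertia stack.} There are only finitely many such subsets, and
any cover for which the subset is minimal is the cover we are
looking for. Nothing has to be stratified, and no structure theory
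of group schemes or gerbes is needed.

For Theorem \ref{I:moduli} the saving is of a different kind. We
keep Noohi's idea of letting a Galois group act freely on the
moduli space of a cover. We dispense with his theory of fixed point
reflecting morphisms, and with the correspondence between such
covers and the covers of the moduli space. Galois covers alone
determine the kernel, and surjectivity follows by applying the
moduli functor to a single section.

The ingredients have antecedents. That the inertia of a cover is
open and closed in the pulled back inertia is \cite[Corollary
2.3]{No}, and Lemma \ref{L:fiber} below is a variant of
\cite[Lemmas 5.1 and 7.3]{No}. Rydh \cite{Ry}, extending ideas of
Deligne and Koll\'{a}r, shows that the fixed point reflecting locus
of an \'{e}tale map is open when the target has proper inertia.
Closest in spirit is the work of Landi \cite{La}, who, following a
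suggestion of Rydh, classifies the Deligne-Mumford stacks between a
stack and its good moduli space by open and closed subgroups of the
inertia, and proves that chains of them stabilize. The topological
model for Theorem \ref{I:moduli} is due to Armstrong \cite{Ar}.

Part one contains complete proofs of Theorems \ref{I:moduli} and
\ref{I:unif} and of the first refinement. Part two gives the second
refinement, and shows how to remove Noohi's axioms for a moduli
space when one deals with coarse or adequate moduli spaces.

\tableofcontents

\section{Review and Conventions}\label{S:review}

From \cite{No} we take only the definitions, which we now recall.
Algebraic stacks are meant in the sense of \cite{LM}; in particular
their diagonals are quasi-compact. Throughout, $\X$ is a connected,
locally Noetherian algebraic stack, and $|\X|$ is its underlying
topological space. A {\em geometric point} is a morphism from the
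spectrum of an algebraically closed field. We fix one such point
$x$ of $\X$ and put $\Pi=\pX$.

\subsection{The inertia stack}

The objects of the inertia stack $\Ss_{\X}$ over a scheme $T$ are
the pairs $(t,\tau)$ with $t \in \X(T)$ and $\tau \in \Aut(t)$. The
projection $\Ss_{\X} \to \X$ is representable and of finite type,
and it is unramified if $\X$ is Deligne-Mumford. It is an
isomorphism if and only if $\X$ is an algebraic space \cite[Tag
04SZ]{St}.

\subsection{Covers}

A {\em cover} is a representable finite \'{e}tale morphism $f
\colon \Y \to \X$, and a {\em covering space} is a connected cover.
The fiber $F_z(\Y)$ over a geometric point $z \in \X(k)$ consists
of the classes $[y,\phi]$, where $y \in \Y(k)$ and $\phi \colon z
\to f(y)$ is an isomorphism, under the identifications
$$[y,\phi]=[y',f(\beta)\circ\phi] \quad \text{for isomorphisms }
\beta \colon y \to y'.$$
The group $\pi_1(\X,z)$ is the automorphism group of the functor
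$F_z$, and $\omega_z$ is given by
$$\omega_z(\gamma)[y,\phi]=[y,\phi\circ\gamma^{-1}].$$
Pulling back covers along any morphism $f \colon \Y \to \X$ of
connected stacks defines a map $f_*$ of fundamental groups, and the
formula above gives
\begin{equation}\label{E:natural}
f_*(\omega_y(\beta))=\omega_{f(y)}(f(\beta)) \quad \text{for }
\beta \in \Aut(y).
\end{equation}

We use the formalism of Galois categories \cite[Expos\'{e} V]{SGA1}
in the following form. The functor $F_x$ is an equivalence between
covers of $\X$ and finite continuous $\Pi$-sets. For every $z$
there is an isomorphism $F_z \cong F_x$, called a {\em path}. If
$f$ is a covering space, then $f_*$ is injective. An open normal
subgroup $U \subseteq \Pi$ determines a {\em Galois} covering space
$\Y_U$ with $F_x(\Y_U)=\Pi/U$, which is a torsor under its group of
deck transformations.

Finally, a closed subgroup of a profinite group is the intersection
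of the open subgroups containing it. If it is normal, the open
normal ones suffice.

\part{Basic results}

\section{The Action of Inertia on a Galois Cover}\label{S:action}

This section contains the two lemmas on which everything rests.
Let $(z,\gamma)$ be a geometric point of $\Ss_{\X}$. The transports
of $\omega_z(\gamma)$ along the paths from $z$ to $x$ form a
conjugacy class
$$c(z,\gamma) \subseteq \Pi.$$
By definition, $N$ is the closed subgroup generated by all these
classes, so it is normal.

Following \cite{No}, we say that a finite group $G$ acts {\em
freely} on a stack if $g(y) \cong y$, for a geometric point $y$,
forces $g=1$.

\begin{lem}\label{L:fiber}
Let $U \subseteq \Pi$ be an open normal subgroup, and let $G$ be
the deck group of $f \colon \Y_U \to \X$.
\begin{itemize}
\item[$\mathbf{i})$] If $c(z,\gamma) \subseteq U$, then $\gamma$
acts trivially on $F_z(\Y_U)$. Otherwise it acts without fixed
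points.
\item[$\mathbf{ii})$] If $y$ is a geometric point of $\Y_U$ and
$z=f(y)$, then $f$ maps $\Aut(y)$ isomorphically onto $\{\gamma \in
\Aut(z) \mid c(z,\gamma) \subseteq U\}$.
\item[$\mathbf{iii})$] If $N \subseteq U$, then $G$ acts freely on
$\Y_U$.
\end{itemize}
\end{lem}

\begin{proof}
A path identifies $F_z(\Y_U)$ with the group $\Pi/U$, and the
action of $\gamma$ with translation by an element of $c(z,\gamma)$.
This proves ($\mathbf{i}$).

Since $f$ is representable, $\Aut(y) \to \Aut(z)$ is injective. By
the definition of the fiber, its image is the stabilizer of
$[y,\id]$. So ($\mathbf{ii}$) follows from ($\mathbf{i}$).

For ($\mathbf{iii}$), let $\beta \colon g(y) \to y$ be an
isomorphism, and put $z=f(y)$. The deck transformation $g$ sends
$[y,\id]$ to a point of the form $[g(y),\phi]=[y,f(\beta) \circ
\phi]$. Now $f(\beta) \circ \phi$ belongs to $\Aut(z)$, which acts
trivially by ($\mathbf{i}$). Hence $g$ fixes $[y,\id]$. As $\Y_U$
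is a $G$-torsor, $g=1$.
\end{proof}

Whether $\gamma$ acts trivially on $F_z(\Y_U)$ is not affected by
an isomorphism of pairs or by an extension of the algebraically
closed field. We therefore have a well-defined subset
$$K_U=\{(z,\gamma) \mid c(z,\gamma) \subseteq U\} \subseteq
|\Ss_{\X}|.$$

\begin{lem}\label{L:clopen}
The subset $K_U$ is open and closed in $|\Ss_{\X}|$.
\end{lem}

\begin{proof}
Take a smooth surjection $T \to \Ss_{\X}$ from a scheme, given by a
pair $(t,\tau)$. After an \'{e}tale refinement of $T$, we may
assume that $t^*\Y_U \cong T \times E$ with $E$ a finite set. The
automorphism $\tau$ of $t$ induces a $T$-automorphism of $T \times
E$, that is, a locally constant function from $T$ to the
permutation group of $E$. Its value at a geometric point above
$(z,\gamma)$ is the action of $\gamma$ on $F_z(\Y_U)$. The preimage
of $K_U$ in $T$ is the locus where this function equals the
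identity, so it is open and closed. The lemma follows, since
$|\Ss_{\X}|$ has the quotient topology.
\end{proof}

\section{Uniformizable Stacks}\label{S:unif}

We first prove the refinement of Theorem \ref{I:unif}, which
contains \cite[Theorem 11.4]{No}, and then read off the theorem
itself. A Noetherian stack has finitely many connected components,
which can be treated one at a time, so our connectedness convention
costs nothing.

\begin{thm}\label{T:main}
Suppose that $\X$ is Noetherian. Then there is a Galois covering
space $f \colon \Y \to \X$ such that $f$ identifies $\Aut(y)$ with
$\ker \omega_{f(y)}$ for every geometric point $y$ of $\Y$. In
particular, every $\omega_y$ is trivial.
\end{thm}

\begin{proof}
The space $|\Ss_{\X}|$ is Noetherian, so it has finitely many open
and closed subsets. By Lemma \ref{L:clopen} we can choose an open
normal subgroup $U$ for which $K_U$ is minimal. For every open
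normal subgroup $V$ we have $K_{U \cap V}=K_U \cap K_V$, and hence
$K_U \subseteq K_V$. Since the subgroups $V$ have trivial
intersection, we obtain
\begin{equation}\label{E:key}
c(z,\gamma) \subseteq U \iff \omega_z(\gamma)=1.
\end{equation}
By Lemma \ref{L:fiber} ($\mathbf{ii}$), the cover $\Y=\Y_U$ has the
required property. The last assertion follows from
(\ref{E:natural}), because $f_*$ is injective.
\end{proof}

Recall that $\X$ is called {\em uniformizable} when one of its
covering spaces is an algebraic space.

\begin{thm}\label{T:unif}
For Noetherian $\X$, the following are equivalent:
\begin{itemize}
\item[$\mathbf{i})$] $\X$ is uniformizable.
\item[$\mathbf{ii})$] $\X$ is Deligne-Mumford, and $\omega_z$ is
injective for every geometric point $z$.
\end{itemize}
\end{thm}

\begin{proof}
Let $Y \to \X$ be a covering space with $Y$ an algebraic space. It
is an \'{e}tale surjection, so $\X$ is Deligne-Mumford. If
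$\omega_z(\gamma)=1$, pick a point $[y,\phi]$ of $F_z(Y)$. Then
$[y,\phi]=[y,\phi \circ \gamma^{-1}]$, and as $\Aut(y)$ is trivial
this gives $\gamma=1$.

Conversely, assume ($\mathbf{ii}$) and let $\Y$ be as in Theorem
\ref{T:main}. It is Deligne-Mumford, so the unit section $\Y \to
\Ss_{\Y}$ is a section of an unramified morphism, and hence an open
immersion. All the groups $\Aut(y)$ are trivial, so this section is
also surjective. It is therefore an isomorphism, and $\Y$ is an
algebraic space.
\end{proof}

\begin{rem}
Quasi-compactness of $\X$ served only to ensure that $\Ss_{\X}$ has
finitely many connected components. Both theorems hold under this
weaker assumption.
\end{rem}

\begin{ex}{\it Why one should stay on the inertia stack.}
The following stack appears in \cite[Section 5]{No}. Let $H$ be the
open subgroup of the constant group $\mathbb{Z}/2\mathbb{Z}$ over
$\mathbb{A}^1_{\mathbb{C}}$ obtained by deleting the non-trivial
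element over the origin, and let $\X=BH$. The points of $\X$ with
non-trivial stabilizer form the complement of the origin, which is
not closed. This set is, however, the image of an open and closed
subset of $|\Ss_{\X}|$, namely the complement of the unit section.
It is only on projecting to $\X$ that closedness is lost.
\end{ex}

\section{The Moduli Space and its Fundamental Group}\label{S:moduli}

Theorem \ref{I:moduli} is stated in \cite{No} for an axiomatic
notion of moduli space. To obtain the same generality we adopt the
same hypotheses.

\begin{defn}[{\cite[Definition 7.1]{No}}]\label{D:moduli}
Fix a class $\mathfrak{C}$ of algebraic stacks containing the
algebraic spaces, and for each $\X \in \mathfrak{C}$ a morphism
$q_{\X} \colon \X \to \Xm$ to an algebraic space. These are called
{\em moduli maps} if the following conditions hold.
\begin{itemize}
\item[$\mathbf{M1.}$] Morphisms $f \colon \Y \to \X$ between
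members of $\mathfrak{C}$ induce, functorially, morphisms $f_{mod}
\colon \Ym \to \Xm$ with $f_{mod} \circ q_{\Y}=q_{\X} \circ f$.
\item[$\mathbf{M2.}$] For $k$ algebraically closed, $q_{\X}$
identifies the isomorphism classes in $\X(k)$ with $\Xm(k)$.
\item[$\mathbf{M3.}$] Covering spaces of members of $\mathfrak{C}$
belong to $\mathfrak{C}$.
\item[$\mathbf{M4.}$] For a cover $p \colon P \to \Xm$, the
projection $\X \times_{\Xm} P \to P$ is the moduli map of its
source, and the projection $f$ to $\X$ satisfies $f_{mod}=p$.
\item[$\mathbf{M5.}$] If a finite group $G$ acts freely on $\Y$,
and both $\Y$ and $\Y/G$ belong to $\mathfrak{C}$, then the induced
morphism $\Y/G \to \Ym/G$ is the moduli map of $\Y/G$.
\end{itemize}
\end{defn}

We need one standard remark about torsors.

\begin{lem}\label{L:torsor}
Let $\Y \to \X$ be a Galois covering space with deck group $G$, and
let $\Y \to Q$ be an equivariant morphism to an algebraic space on
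which $G$ acts freely. Then $Q \to Q/G$ is a cover of algebraic
spaces, and $\Y$ is its pull-back along the induced morphism $\X
\to Q/G$.
\end{lem}

\begin{proof}
As no $g \neq 1$ fixes a geometric point, $G \times Q
\rightrightarrows Q$ is an \'{e}tale equivalence relation. Hence
$Q/G$ is an algebraic space and $Q \to Q/G$ is a $G$-torsor. The
composite $\Y \to Q/G$ is invariant, so it descends to $\X=\Y/G$.
The resulting map $\Y \to \X \times_{Q/G} Q$ is a morphism of
$G$-torsors over $\X$, and so an isomorphism.
\end{proof}

\begin{thm}\label{T:moduli}
Let $q \colon \X \to \Xm$ be a moduli map. Then $$q_* \colon \pX
\to \pi_1(\Xm,q(x))$$ is surjective with kernel $N$.
\end{thm}

\begin{proof}
Note that $\Xm$ is connected, since $q$ is surjective by
$\mathbf{M2}$.

{\em Surjectivity.} The image of $q_*$ is closed. Let $V$ be an
open subgroup containing it, and let $p \colon P \to \Xm$ be the
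corresponding covering space. Then $\Pi$ fixes a point of the fiber
of $\X \times_{\Xm} P \to \X$, so this cover has a section $s$. By
$\mathbf{M1}$ and $\mathbf{M4}$, $s_{mod}$ is a section of $p$. As
$P$ is connected, $p$ has degree one. So $V$ is the whole group,
and $q_*$ is onto.

{\em The kernel.} Points of an algebraic space have no non-trivial
automorphisms, so $N \subseteq \ker q_*$ by (\ref{E:natural}). For
the opposite inclusion, let $U$ be an open normal subgroup
containing $N$, and put $\Y=\Y_U$. By Lemma \ref{L:fiber}
($\mathbf{iii}$), the deck group $G$ acts freely on $\Y$, and hence
on $\Ym$ by $\mathbf{M1}$--$\mathbf{M3}$. By Lemma \ref{L:torsor},
$\Y$ is pulled back from a cover of $\Ym/G$, and by $\mathbf{M5}$
the morphism $\X \to \Ym/G$ is $q$. Thus $\ker q_*$ acts trivially
on $F_x(\Y)=\Pi/U$, which means that $\ker q_* \subseteq U$. The
intersection of all such $U$ is $N$.
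\end{proof}

\part{Further results}

\section{Finitely Many Normal Generators}\label{S:finite}

Together with Theorem \ref{T:moduli}, the next statement gives
\cite[Theorem 12.1]{No}. It also bounds the number of generators,
and it does not require a moduli space.

\begin{thm}\label{T:finite}
Suppose that $\X$ is Noetherian. Choose a geometric point
$(z_i,\gamma_i)$ on each of the finitely many connected components
of $\Ss_{\X}$, and choose $t_i \in c(z_i,\gamma_i)$. Then the $t_i$
have finite order, and $N$ is the smallest closed normal subgroup
of $\Pi$ containing them.
\end{thm}

\begin{proof}
Let $V$ be an open normal subgroup containing all the $t_i$. Then
$K_V$ meets every component of $|\Ss_{\X}|$, so it is the whole
space by Lemma \ref{L:clopen}. In other words, $N \subseteq V$.
Since $t_i \in N$, this proves the second assertion.

Now take $U$ as in (\ref{E:key}), and let $d$ be its index. The
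element $t_i^d$ lies in $U$ and in $c(z_i,\gamma_i^d)$, so
$t_i^d=1$.
\end{proof}

\section{Coarse and Adequate Moduli Spaces}\label{S:other}

One may wonder whether Definition \ref{D:moduli} conceals a
difficulty in concrete cases. We show here that it does not. Let $q
\colon \X \to M$ be a surjective morphism to an algebraic space.
The proof of Theorem \ref{T:moduli} used the axioms only to
establish two properties:
\begin{itemize}
\item[$\mathbf{a})$] If $q$ lifts to a cover $p \colon P \to M$,
then $p$ has a section.
\item[$\mathbf{b})$] A Galois covering space of $\X$ on which the
deck group acts freely is pulled back from a cover of $M$.
\end{itemize}
Whenever these hold, we therefore have $\Pi/N \cong \pi_1(M,q(x))$.

Recall that $q$ is a {\em coarse moduli space} if it is initial
among morphisms to algebraic spaces and is bijective on isomorphism
classes of geometric points.

\begin{prop}\label{P:coarse}
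Suppose that $q$ is a coarse moduli space and that every Galois
covering space of $\X$ has a coarse moduli space. Then $\Pi/N \cong
\pi_1(M,q(x))$.
\end{prop}

\begin{proof}
A lift $\X \to P$ factors through a morphism $s \colon M \to P$,
and $p \circ s=\id$ by uniqueness of such factorizations. This is
($\mathbf{a}$). Let $\Y$ be as in ($\mathbf{b}$), with deck group
$G$ and coarse moduli space $Q$. The group $G$ acts on $Q$ by the
universal property, and it acts freely because $\Y \to Q$ is
bijective on geometric points. By Lemma \ref{L:torsor}, $\Y$ is
pulled back along $\X \to Q/G$, and this morphism factors through
$M$.
\end{proof}

The Keel-Mori theorem \cite{KM,Ry} provides a coarse moduli space
for every stack of finite type over a Noetherian scheme with finite
inertia. These conditions pass to covers, because $\Ss_{\Y} \to
\Ss_{\X} \times_{\X} \Y$ is a base change of the diagonal of $\Y
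\to \X$, which is a closed immersion. So Proposition \ref{P:coarse}
applies to all such stacks.

Alper's adequate moduli spaces \cite{Al} include the quotients of
geometric invariant theory, and they violate $\mathbf{M2}$ in
general. Landi \cite[Section 4]{La} indicates two ways of treating
them, one by reduction to uniformizable stacks and one by Luna's
fundamental lemma. In the finite type case, the following basic
properties of an adequate moduli space $q \colon \X \to M$ are
enough.
\begin{itemize}
\item $\Oo_M=q_*\Oo_{\X}$, by definition.
\item If $f \colon \Y \to \X$ is affine, then $\Y \to \Spec_M (q
\circ f)_*\Oo_{\Y}$ is an adequate moduli space \cite[Lemma
5.2.11]{Al}.
\item If $q$ is of finite type, then each geometric fiber of $q$
has exactly one closed point \cite[Proposition 5.2.9 and Theorem
5.3.1]{Al}.
\end{itemize}

\begin{prop}\label{P:adequate}
If $q$ is an adequate moduli space and is of finite type, then
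$\Pi/N \cong \pi_1(M,q(x))$.
\end{prop}

\begin{proof}
A lift of $q$ to $P=\Spec_M \mathcal{A}$ is a homomorphism of
algebras $\mathcal{A} \to q_*\Oo_{\X}=\Oo_M$, which is a section of
$p$. This is ($\mathbf{a}$).

Let $f \colon \Y \to \X$ be as in ($\mathbf{b}$), with deck group
$G$, and put $Q=\Spec_M (q \circ f)_*\Oo_{\Y}$. Suppose that $g \in
G$ fixes a geometric point $\xi \in Q(k)$. Then $g$ acts on the
fiber $\Y_{\xi}$, a stack of finite type over $k$, and preserves
its unique closed point. This point is represented by some $y \in
\Y_{\xi}(k)$, unique up to isomorphism, by the Nullstellensatz
applied to a chart and to the space of isomorphisms between two
representatives. Hence $g(y) \cong y$, and so $g=1$.

Thus $G$ acts freely on $Q$, and by Lemma \ref{L:torsor} the cover
$\Y$ is pulled back from $Q/G$. The quotient of an affine scheme by
a free action of a finite group is the spectrum of the ring of
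invariants \cite[Tag 03BM]{St}. Applying this \'{e}tale locally on
$M$, we find
\[
Q/G=\Spec_M q_*\bigl((f_*\Oo_{\Y})^G\bigr)=\Spec_M q_*\Oo_{\X}=M.
\qedhere
\]
\end{proof}

\end{document}
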